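\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}{\begin{proof}[Proof of claim]\renewcommand{\qedsymbol}{$\diamond$}}{\end{proof}}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[A short proof for colour-biased Hamilton cycles]{A short proof of the colour-bias theorem for Hamilton cycles in dense and random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

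\begin{abstract}
Dirac's theorem on Hamilton cycles has both `discrepancy' versions and `resilience' versions. Behague, Chakraborti, and Le\'on combined the two as follows. Let $\alpha\ge\frac12+\frac1{2r}$ and let $p$ be above the Hamiltonicity threshold. Then typically, however one keeps at least an $\alpha$-fraction of the edges at each vertex of $G(n,p)$ and colours them with $r$ colours, some Hamilton cycle has at least $(1-o(1))\min\{(2\alpha-1)n,\frac{2\alpha n}{r},\frac{2n}{r+1}\}$ edges of one colour.

We give a short, self-contained proof of this theorem and of its hitting time version. It uses no regularity lemma, no Ramsey theorem for matchings, and no earlier result on Hamiltonicity. The only results we quote are K\H{o}nig's theorem, Chernoff's bound, and the threshold for minimum degree two. Along the way, we show that every linear forest with at most $(2\alpha-1)n$ edges in such a subgraph is almost contained in a Hamilton cycle.
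\end{abstract}

\maketitle

\section{Introduction}
By a theorem of Dirac~\cite{Dirac}, minimum degree $\frac n2$ forces a Hamilton cycle in a graph on $n\ge3$ vertices. One can strengthen this by asking for a cycle that is unbalanced with respect to a given colouring of the edges. One can also ask for an analogue in which the graph is a subgraph of a random graph rather than of $K_n$. This paper gives a simpler proof of a theorem that does both at once.

\subsection{Colour bias in dense graphs}
If the edges of a graph receive $r$ colours, then each Hamilton cycle has at least $\frac nr$ edges of some colour. Balogh--Csaba--Jing--Pluh\'ar~\cite{BCJP} (for $r=2$), Freschi--Hyde--Lada--Treglown~\cite{FHLT}, and Gishboliner--Krivelevich--Michaeli~\cite{GKMdisc} showed that $(\frac12+\frac1{2r})n$ is the minimum degree threshold for beating this bound by a linear amount. Behague, Chakraborti, and Le\'on~\cite{BCL} then found the asymptotically optimal bias for every larger minimum degree. Write
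\[
k_{r,\alpha}(n)=\min\Big\{(2\alpha-1)n,\ \frac{2\alpha n}{r},\ \frac{2n}{r+1}\Big\}.
\]

\begin{theorem}[\cite{BCL}]\label{thm:dense}
Fix $r\ge2$, $\alpha\in[\frac12+\frac1{2r},1]$, and $\eps>0$, and let $n$ be sufficiently large. Any $r$-edge-coloured graph with $n$ vertices and minimum degree at least $\alpha n$ has a Hamilton cycle with at least $(1-\eps)k_{r,\alpha}(n)$ edges of the same colour.
\end{theorem}

\subsection{Resilience and colour bias in random graphs}
A spanning subgraph $H$ of $G$ is \emph{$\alpha$-residual} if $d_H(v)\ge\alpha d_G(v)$ for each vertex $v$. Lee and Sudakov~\cite{LS} extended Dirac's theorem to random graphs: for $p\gg\frac{\log n}{n}$, with high probability (w.h.p.) all $(\frac12+\eps)$-residual subgraphs of $G(n,p)$ are Hamiltonian. Gishboliner, Krivelevich, and Michaeli~\cite{GKM} studied colour bias in $G(n,p)$ itself, and obtained $(\frac2{r+1}-o(1))n$ edges of one colour. The main theorem of~\cite{BCL} generalizes their result as well as Theorem~\ref{thm:dense}.

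\begin{theorem}[\cite{BCL}]\label{thm:main}
Fix $r\ge2$, $\alpha\in[\frac12+\frac1{2r},1]$, and $\eps>0$, and suppose that $p\ge\frac{\log n+\log\log n+\omega(1)}{n}$. Then w.h.p.\ every $\alpha$-residual subgraph of $G(n,p)$ has, under every $r$-edge-colouring, a Hamilton cycle with at least $(1-\eps)k_{r,\alpha}(n)$ edges of the same colour.
\end{theorem}

Constructions in~\cite[Section~2]{BCL} show that $k_{r,\alpha}(n)$ is asymptotically optimal in both theorems.

\subsection{The hitting time version}
The \emph{random graph process} is the sequence of graphs on $[n]$ obtained by inserting the edges of $K_n$ one at a time in a uniformly random order. Montgomery~\cite{Mont} and Nenadov--Steger--Truji\'c~\cite{NST} proved that w.h.p.\ the conclusion of Lee and Sudakov holds from the moment the minimum degree reaches $2$. Theorem~\ref{thm:main} can be sharpened in the same way.

\begin{theorem}[\cite{BCL}]\label{thm:hitting}
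Fix $r\ge2$, $\alpha\in[\frac12+\frac1{2r},1]$, and $\eps>0$. Then w.h.p.\ the following holds simultaneously for all graphs $G$ of minimum degree at least $2$ in the random graph process. Every $\alpha$-residual subgraph of $G$ has, under every $r$-edge-colouring, a Hamilton cycle with at least $(1-\eps)k_{r,\alpha}(n)$ edges of the same colour.
\end{theorem}

\subsection{Two results on linear forests}
A \emph{linear forest} is a graph whose components are paths. We deduce all three theorems above from the following statement.

\begin{theorem}\label{thm:forests}
Fix $r\ge2$, $\alpha\in(\frac12,1]$, and $\eps>0$. Then w.h.p.\ the following hold for every graph $G$ of minimum degree at least $2$ in the random graph process and every $\alpha$-residual subgraph $H$ of $G$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:a} Every $r$-edge-colouring of $H$ contains a monochromatic linear forest with at least $\min\{\frac{2\alpha n}{r},\frac{2n}{r+1}\}-\eps n$ edges.
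\item\label{it:b} For every linear forest $F_0\subseteq H$ with at most $(2\alpha-1)n$ edges, some Hamilton cycle of $H$ contains all but at most $\eps n$ edges of $F_0$.
\end{enumerate}
\end{theorem}

Part~\ref{it:a} is obtained in~\cite{BCL} from the sparse regularity lemma and an exact minimum degree version of the Cockayne--Lorimer theorem~\cite{CL} on monochromatic matchings. We neither use nor reprove that exact result.

Part~\ref{it:b} is a random analogue of a theorem of P\'osa~\cite{Posa63}, by which minimum degree $\alpha n$ guarantees a Hamilton cycle through any linear forest with at most $(2\alpha-1)n$ edges. The corresponding argument in~\cite{BCL} starts from a forest with boundedly many paths, whereas here the number of paths is unrestricted. When $F_0$ has no edges, part~\ref{it:b} is the theorem of~\cite{Mont,NST}, so our proof includes a proof of that result.

\medskip\noindent\textbf{Organization.}
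Section~\ref{sec:ideas} outlines the argument and its relation to earlier work. Section~\ref{sec:tools} establishes the four properties of random graphs that we need. The two parts of Theorem~\ref{thm:forests} are derived from these properties in Sections~\ref{sec:forest} and~\ref{sec:extend}, and Section~\ref{sec:wrap} completes the proofs.

\medskip\noindent\textbf{Notation.}
Throughout, $V=[n]$. We regard linear forests and sets of edges as graphs on $V$, so they may have isolated vertices, and we write $S+S'$ for the union of two graphs. For $D\subseteq V\times V$, let $e_G(D)$ be the number of ordered pairs $(u,v)\in D$ with $uv\in E(G)$, and let $e_G(X,Y)=e_G(X\times Y)$. The number of neighbours of $v$ in $X$ is $d_G(v,X)$. Logarithms are natural, and implicit constants may depend on all fixed parameters.

\section{Proof ideas}\label{sec:ideas}
As in~\cite{GKM,BCL}, we find a large monochromatic linear forest and then extend most of it to a Hamilton cycle. There are three steps.

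\medskip\noindent\textbf{Step 1.}
We apply K\H{o}nig's theorem to a sparse random digraph sampled from each colour class. This shows that a colour with no large linear forest has a small fractional vertex cover, up to a few uncovered edges. Adding up the $r$ covers exhibits two large sets with almost no edges between them, which cannot exist in a residual subgraph. This replaces Sections~4 and~5 of~\cite{BCL}. Fractional covers of the colour classes are also used by Liu, Turevskii, Wang, and Yan~\cite{LTWY}, after an application of the regularity lemma, to find monochromatic matchings and tilings. Obtaining linear forests by breaking long directed cycles is familiar from work on linear arboricity; see~\cite{Alon}.

\medskip\noindent\textbf{Step 2.}
We route the forest through the vertices of very low degree, as in~\cite{BCL}. We also choose a small, essentially random set $R$ and delete all forest edges that meet it. A P\'osa rotation~\cite{Posa76} at a vertex of $R$ can then never break an edge of the forest. We go on working in the whole of $H$, so the graph induced outside the forest does not have to be residual. This removes the need for the clean-up in~\cite[Section~6]{BCL}, with its uses of Hall's theorem and the local lemma. For $G(n,p)$ itself, linear forests are extended to Hamilton cycles with the help of such reservoirs in~\cite{DGMS,DK}.

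\medskip\noindent\textbf{Step 3.}
We take a longest path in $H$ that respects the forest; this notion adapts the matching-respecting paths of~\cite{BCL}. Rotations in a sparse expander give linearly many endpoints. One more rotation gives more than $(1-\alpha)n$ endpoints, and then an edge of $H$ closes a cycle. The strategy of enlarging the endpoint sets and taking a union bound over sparse subgraphs is that of Lee and Sudakov~\cite{LS} (see also~\cite{BKS}), and drawing the last rotation from a sparse random `helper' graph is an idea of Montgomery~\cite{Mont}. We arrange these ideas so that a single union bound serves all purposes, including Step~1. Since the path is longest in $H$ itself, there is no iteration of boosters. This replaces~\cite[Section~7]{BCL}.

\section{Probabilistic tools and four properties of random graphs}\label{sec:tools}
We use Chernoff's bound in the following form (see~\cite[Section~2.1]{JLR}).

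\begin{lemma}[Chernoff's bound]\label{lem:chernoff}
Let $\xi$ be a sum of independent random variables with values in $[0,1]$. If $\mu\ge\EE\xi$ and $0<\lambda\le1$, then $\PP(|\xi-\EE\xi|\ge\lambda\mu)\le2\exp(-\lambda^2\mu/3)$.
\end{lemma}

We also need the classical threshold for minimum degree two (see~\cite[Chapter~3]{Boll}).

\begin{lemma}\label{lem:threshold}
Let $np=\log n+\log\log n+c_n$. The probability that $G(n,p)$ has minimum degree at least $2$ tends to $1$ if $c_n\to\infty$, and to $0$ if $c_n\to-\infty$.
\end{lemma}

From here to the end of Section~\ref{sec:extend}, we fix $r\ge2$, $\alpha\in(\frac12,1]$, and $0<\eps<\frac{2\alpha-1}{4}$, and we put $\gamma=10^{-5}\eps$. We take $\delta>0$ sufficiently small in terms of $\eps$ and $r$, and then $n$ sufficiently large. We always have $\frac{\log n}{n}\le p\le1$, so in particular $n=o(n^2p)$.

Our main tool says that a residual subgraph has many edges in any large set of pairs that can be described using a sparse subgraph. The next two definitions specify the sets that we will meet.

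\begin{definition}\label{def:respect}
Let $F$ be a linear forest. A vertex is \emph{free} if its degree in $F$ is at most $1$. A path $P$ \emph{respects} $F$ if every edge of $F$ that meets $V(P)$ is an edge of $P$. Given also $\ell\in[n]$, a graph $S\supseteq F$, and a vertex $a$, let $\End_S(a)$ be the set of vertices $b$ for which $S$ contains a path from $a$ to $b$ that respects $F$ and has at least $\ell$ vertices.
\end{definition}

\begin{definition}\label{def:test}
A graph $S$ on $V$ is \emph{sparse} if $e(S)\le4\delta n^2p$. Its \emph{test sets} are the following subsets of $V\times V$, taken over all linear forests $F\subseteq S$ and all $\ell\in[n]$:
\begin{enumerate}[label=\textbf{T\arabic*}]
\item\label{T1} $X\times Y$, for $X,Y\subseteq V$;
\item\label{T2} $\{(a,b): b\in\End_S(a)\}$;
\item\label{T3} $\{(b,u): b\ne u\text{ and }\End_{S+bu}(a)\not\subseteq U\}$, for $a\in V$ and $U\subseteq V$.
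\end{enumerate}
A set $D\subseteq V\times V$ is \emph{wide} if there are at least $\gamma n$ vertices each of which is the first coordinate of at least $(1-\alpha+\eps)n$ pairs in $D$.
\end{definition}

Only two facts about test sets matter in this section. They are determined by $S$, and a sparse graph has at most $4^n+2^{e(S)}n(1+n2^n)\le\exp(4\delta n^2p)$ of them.

\begin{lemma}\label{lem:properties}
W.h.p., for every graph $G$ of minimum degree at least $2$ in the random graph process, there is $p\in[\frac{\log n}{n},1]$ such that the following hold.
\begin{enumerate}[label=\textup{\textbf{P\arabic*}}]
\item\label{P1} The maximum degree of $G$ is at most $10np$.
\item\label{P2} Every subgraph of $G$ with average degree $d\ge\delta np$ has at least $\frac{d}{10p}$ vertices.
\item\label{P3} Any two distinct vertices of degree at most $\frac{np}{20}$ are at distance at least $5$ in $G$.
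\item\label{P4} If $D$ is a wide test set of a sparse graph $S\subseteq G$, then $e_H(D)\ge\frac12\gamma\eps n^2p$ for every $\alpha$-residual subgraph $H$ of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give the edges of $K_n$ independent uniform labels in $(0,1]$, and let $G_p$ consist of the edges with label at most $p$. Then $G_p\sim G(n,p)$, and increasing $p$ generates the random graph process. W.h.p.\ no two labels lie in the same interval $(\frac{i-1}{n^5},\frac{i}{n^5}]$, and by Lemma~\ref{lem:threshold} w.h.p.\ $G_{(\log n)/n}$ has a vertex of degree at most $1$. In that case every graph under consideration equals $G_p$ for some multiple $p\ge\frac{\log n}{n}$ of $n^{-5}$. It therefore suffices to show that \ref{P1}, \ref{P2}, and \ref{P4} fail for each $G_p$ with probability $o(n^{-5})$, uniformly in $p$, and that w.h.p.\ \ref{P3} holds for all $p\ge\frac{\log n}{n}$ at once.

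\smallskip
\emph{Property~\ref{P1}.} With $t=\lceil10np\rceil$, the failure probability is at most $n\binom nt p^t\le n(\e/10)^t\le n^{-9}$.

\smallskip
\emph{Property~\ref{P2}.} If it fails, then for some $s\ge\delta np$ there are $s$ vertices spanning at least $t=\lceil\frac s2\max\{\delta np,10ps\}\rceil$ edges. Note that $\frac{\e s^2p}{2t}\le\min\{\frac{\e s}{\delta n},\frac1\e\}$ and $t/s\ge\delta np/2\to\infty$. For a given $s$, the probability is thus at most
\[
\Big(\frac{\e n}{s}\Big)^s\Big(\frac{\e s^2p}{2t}\Big)^t
\le\Big(\frac{\e n}{s}\cdot\frac{\e s}{\delta n}\Big)^s\e^{s-t}
\le\e^{-t/2}\le\e^{-(\delta np)^2/4}=n^{-\omega(1)},
\]
and we sum over $s$.

\smallskip
\emph{Property~\ref{P3}.} Let $q=2^i\frac{\log n}{n}\le1$ for an integer $i\ge0$, and suppose that \ref{P3} fails for some $p\in[q,2q]$. Then $G_{2q}$ contains a path of length $j\in[4]$ whose two ends together send $\xi\le nq/5$ edges of $G_q$ to vertices off the path. For a fixed path, $\xi$ is independent of the labels on the path, and
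\[
\PP(\xi\le nq/5)\le4^{nq/5}\,\EE4^{-\xi}\le4^{nq/5}(1-3q/4)^{2(n-5)}\le\e^{-1.2nq}.
\]
So such a path exists with probability at most $4n(2nq)^4\e^{-1.2nq}\le n^{-1/10}$. There are only $O(\log n)$ values of $q$.

\smallskip
\emph{Property~\ref{P4}.} Write $G=G_p$. Fix a sparse graph $S$ on $V$ and a wide test set $D$ of $S$. Let $A$ be the set of vertices that are the first coordinate of at least $(1-\alpha+\eps)n$ pairs in $D$, and let $D'=D\cap(A\times V)$. Every $\alpha$-residual subgraph $H$ of $G$ satisfies
\begin{equation}\label{eq:residual}
e_H(D)\ge e_G(D')-(1-\alpha)e_G(A,V).
\end{equation}
Condition on $S\subseteq G$. The right-hand side of~\eqref{eq:residual}, which does not involve $H$, now has expectation at least
\[
p(|D'|-n)-(1-\alpha)p|A|n-2e(S)\ge\eps p|A|n-9\delta n^2p\ge0.9\gamma\eps n^2p.
\]
Each of $\frac12e_G(D')$ and $\frac12e_G(A,V)$ is a constant plus a sum of independent $[0,1]$-valued variables of total mean at most $n^2p/2$. Apply Lemma~\ref{lem:chernoff} to both sums with $\mu=n^2p/2$ and $\lambda=\gamma\eps/5$. It follows that the right-hand side of~\eqref{eq:residual} is below $\frac12\gamma\eps n^2p$ with conditional probability at most $4\exp(-\gamma^2\eps^2n^2p/150)$.

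Finally, put $t=4\delta n^2p$. We have
\[
\sum_{S\text{ sparse}}\PP(S\subseteq G)\le\sum_{j\le t}\frac{(n^2p)^j}{j!}\le\Big(\frac{n^2p}{t}\Big)^t\sum_{j\le t}\frac{t^j}{j!}\le\Big(\frac{\e}{4\delta}\Big)^t,
\]
and each sparse $S$ has at most $\e^t$ test sets. Since $\delta$ is small, \ref{P4} fails with probability at most
\[
\Big(\frac{\e^2}{4\delta}\Big)^{4\delta n^2p}\cdot4\exp\Big(-\frac{\gamma^2\eps^2n^2p}{150}\Big)\le\exp(-\delta n^2p)=o(n^{-5}).\qedhere
\]
\end{proof}

In the next two sections, $G$ is a fixed graph on $V$ with minimum degree at least $2$ that satisfies \ref{P1}--\ref{P4}, and $H$ is an $\alpha$-residual subgraph of $G$.

\section{Large monochromatic linear forests from K\H{o}nig's theorem}\label{sec:forest}
This section carries out Step~1 by proving the following.

\begin{proposition}\label{prop:forest}
Every $r$-edge-colouring of $H$ contains a monochromatic linear forest with at least $\min\{\frac{2\alpha n}{r},\frac{2n}{r+1}\}-2\eps n$ edges.
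\end{proposition}

K\H{o}nig's theorem states that in a bipartite graph, a largest matching and a smallest vertex cover have the same size. We first derive an approximate counterpart for linear forests.

\begin{lemma}\label{lem:cover}
For every graph $J\subseteq G$, there are a linear forest $F\subseteq J$ and a function $y\colon V\to\{0,1,2\}$ such that $\sum_v y(v)\le e(F)+\delta n$, and $y(u)+y(v)\ge2$ for all but at most $\delta n^2p$ edges $uv$ of $J$.
\end{lemma}

\begin{proof}
Form a digraph by taking each ordered pair $(u,v)$ with $uv\in E(J)$ as an arc, independently with probability $q=\frac{2}{\delta np}$. With probability at least $1-4^n\e^{-2n}=1-o(1)$,
\begin{equation}\label{eq:arcs}
\text{there is an arc from $X$ to $Y$ whenever $X,Y\subseteq V$ and $e_J(X,Y)>\delta n^2p$.}
\end{equation}
By~\ref{P1}, for each fixed $j\ge2$ the expected number of directed cycles of length $j$ is at most $n(10np)^{j-1}q^j=O(1/p)=o(n)$. Hence we may fix an outcome that satisfies~\eqref{eq:arcs} and has at most $\delta n/2$ directed cycles of length at most $2/\delta$, including those of length $2$.

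View the arcs as the edges of a bipartite graph between two copies of $V$. By K\H{o}nig's theorem, there are $A,B\subseteq V$ such that no arc goes from $V\setminus A$ to $V\setminus B$, and there are $|A|+|B|$ arcs with distinct tails and distinct heads. These arcs form vertex-disjoint directed paths and cycles. At most $\delta n/2$ of the cycles are longer than $2/\delta$, so there are at most $\delta n$ cycles in all. Deleting one arc from each cycle leaves a linear forest $F\subseteq J$ with $e(F)\ge|A|+|B|-\delta n$.

Let $y=\mathbf1_A+\mathbf1_B$. If $y(u)+y(v)\le1$, then $(u,v)$ or $(v,u)$ lies in $(V\setminus A)\times(V\setminus B)$. By~\eqref{eq:arcs}, at most $\delta n^2p$ edges of $J$ are of this kind.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:forest}]
Apply Lemma~\ref{lem:cover} to the $r$ colour classes to get functions $y_1,\dots,y_r$, and let $m=\max_i\sum_vy_i(v)$. Some colour contains a linear forest with at least $m-\delta n$ edges, so it suffices to show that $m\ge\min\{\frac{2\alpha n}{r},\frac{2n}{r+1}\}-\eps n$.

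Put $y=y_1+\dots+y_r$. Let $V_0=\{v:y(v)=0\}$, and for $i\in[r]$ let $V_i=\{v:y(v)=y_i(v)=1\}$. We may assume that $V_1$ is the largest of $V_1,\dots,V_r$. Set
\[
X=V_0\cup V_1\qquad\text{and}\qquad Y=V_0\cup V_2\cup\dots\cup V_r.
\]
Since $y\ge2-\mathbf1_X-\mathbf1_Y$, we have
\begin{equation}\label{eq:sum}
rm\ge2n-|X|-|Y|.
\end{equation}
If $u\in X$ and $v\in Y$, then $y_i(u)+y_i(v)\le1$ for every colour $i$. Therefore $e_H(X,Y)\le2r\delta n^2p<\frac12\gamma\eps n^2p$. By~\ref{P4}, applied to test sets of type~\ref{T1}, neither $X\times Y$ nor $Y\times X$ is wide.

If $|X|,|Y|\ge\gamma n$, it follows that $|X|,|Y|<(1-\alpha+\eps)n$. Then~\eqref{eq:sum} gives $rm\ge2(\alpha-\eps)n$, which is enough.

Otherwise $\min\{|X|,|Y|\}<\gamma n$. As $|Y|\le(r-1)|X|$, this implies $|Y|\le(r-1)\gamma n$. It also implies $|V_0|\le\gamma n$, and so $|X|=|V_0|+|V_1|\le\gamma n+m$. Now~\eqref{eq:sum} gives $(r+1)m\ge2n-r\gamma n$, which is again enough.
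\end{proof}

\section{Extending a linear forest to a Hamilton cycle}\label{sec:extend}
We now carry out Steps~2 and~3. Colours play no role here.

\begin{proposition}\label{prop:extend}
If $F_0\subseteq H$ is a linear forest with at most $(2\alpha-1)n$ edges, then some Hamilton cycle of $H$ contains all but at most $9\eps n$ edges of $F_0$.
\end{proposition}

\subsection{Making room for rotations}
We first replace $F_0$ by a forest that the Hamilton cycle will contain entirely.

\begin{lemma}\label{lem:room}
For $F_0$ as in Proposition~\ref{prop:extend}, there are a linear forest $F\subseteq H$ and a set $R$ of isolated vertices of $F$ with the following properties.
\begin{enumerate}[label=\textup{\textbf{A\arabic*}}]
\item\label{A1} $F$ contains all but at most $9\eps n$ edges of $F_0$.
\item\label{A2} $e(F)\le(2\alpha-1-3\eps)n$.
\item\label{A3} Every free vertex $v$ of $F$ satisfies $d_H(v,R)\ge\frac{\eps np}{100}$.
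\end{enumerate}
\end{lemma}

\begin{proof}
Call a vertex $v$ \emph{small} if $d_G(v)\le\frac{np}{20}$, and \emph{large} otherwise. All degrees in $H$ are at least $2\alpha>1$, so for each small $v$ we can choose a \emph{cherry} at $v$, that is, a path in $H$ with two edges and middle vertex $v$. Let $K$ be the set of vertices of these cherries. By~\ref{P3}, the cherries are vertex-disjoint, their leaves are large, and no vertex has neighbours in two of them. Thus $d_G(v,K)\le3$ for all $v$. Hence $\frac23|K|\cdot\frac{np}{20}\le e_G(K,V)\le3n$, so $|K|=o(n)$. Also, each large $v$ has $d_H(v,V\setminus K)\ge\frac{np}{40}-3\ge\frac{np}{50}$.

Put each vertex of $V\setminus K$ into a set $R_0$ independently with probability $\eps$. For every large $v$ with $d_H(v,R_0)<\frac{\eps np}{100}$, add all of $N_H(v)\setminus K$, and call the resulting set $R$. Then $d_H(v,R)\ge\frac{\eps np}{100}$ for every large $v$. By Lemma~\ref{lem:chernoff} and~\ref{P1},
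\[
\EE|R|\le\eps n+n\cdot2\e^{-\eps np/600}\cdot10np\le2\eps n,
\]
so we may fix an outcome with $|R|\le2\eps n$.

Delete from $F_0$ the at most $4\eps n+o(n)$ edges that meet $R\cup K$. Delete up to $\lceil4\eps n\rceil$ further edges so that at most $(2\alpha-1-4\eps)n$ remain, and then add the cherries. The result is a linear forest $F$ that satisfies \ref{A1} and \ref{A2} and in which the vertices of $R$ are isolated. No small vertex is free, so \ref{A3} holds too.
\end{proof}

Fix such $F$ and $R$ for the rest of the section. The words `free' and `respecting' will always refer to this $F$.

\subsection{A sparse expander}
The following observation will be used twice.

\begin{lemma}\label{lem:hit}
Given at most $4^n$ subsets of $E(H)$, each of size at least $\delta^2n^2p$, there is a set of $O(n)$ edges of $H$ that meets all of them.
\end{lemma}

\begin{proof}
Pick $\lceil10n/\delta^2\rceil$ edges of $H$ uniformly and independently. By~\ref{P1} we have $e(H)\le5n^2p$, so each of the subsets is missed with probability at most $(1-\delta^2/5)^{10n/\delta^2}\le\e^{-2n}<4^{-n}$.
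\end{proof}

Call a pair of vertex sets $(X,Z)$ \emph{tight} if $X$ is a non-empty set of fewer than $\gamma n$ free vertices, $X\subseteq Z$, and $|Z|\le3|X|$.

\begin{lemma}\label{lem:expander}
There is a graph $\Gamma\subseteq H$ with at most $3\delta n^2p+O(n)$ edges that has an edge between $X$ and $R\setminus Z$ for every tight pair $(X,Z)$.
\end{lemma}

\begin{proof}
If $(X,Z)$ is tight, then $G[Z]$ has average degree at least $e_G(X,Z)/(3|X|)$. So by~\ref{P2}, for every $\beta\ge\delta$,
\begin{equation}\label{eq:tight}
e_G(X,Z)\ge3\beta np|X|\quad\text{implies}\quad|X|\ge\beta n/30.
\end{equation}
Using~\ref{A3}, put into $\Gamma$ any $\lceil3\delta np\rceil$ edges of $H$ from each free vertex to $R$. Consider a tight pair $(X,Z)$ for which none of these edges joins $X$ to $R\setminus Z$. By~\eqref{eq:tight} with $\beta=\delta$, we have $|X|\ge\delta n/30$. By~\eqref{eq:tight} with $\beta=30\gamma$, we have $e_G(X,Z)<90\gamma np|X|$, since $|X|<\gamma n$. Hence, by~\ref{A3},
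\[
e_H(X,R\setminus Z)\ge\Big(\frac{\eps}{100}-90\gamma\Big)np|X|\ge\delta^2n^2p.
\]
By Lemma~\ref{lem:hit}, adding $O(n)$ more edges to $\Gamma$ takes care of all such pairs.
\end{proof}

\subsection{Rotating and closing a longest path}
Let $Q$ be a respecting path from $a$ to $b$. For the following two kinds of vertex $u$, we define a vertex $u^+$ and a respecting path from $a$ to $u^+$ in $Q+F+bu$ that covers $V(Q)$.
\begin{itemize}
\item \emph{Rotation at $u$.} Suppose that $u\in V(Q)\setminus\{b\}$ and that the edge from $u$ to its successor on $Q$ is not in $F$. Let $u^+$ be this successor. Delete the edge $uu^+$ from $Q$ and add the edge $bu$. (If $u^+=b$, nothing changes.)
\item \emph{Extension at $u$.} Suppose that $u\notin V(Q)$ is free. Then $u$ is an end of a component of $F$ that is disjoint from $Q$. Let $u^+$ be the other end of this component, with $u^+=u$ if $u$ is isolated. Append the edge $bu$ and the component to $Q$.
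\end{itemize}
The map $u\mapsto u^+$ is injective. Apart from $b$, it is undefined at one vertex of $Q$ for each edge of $F$ on $Q$, and at the non-free vertices off $Q$. The latter are no more numerous than the edges of $F$ off $Q$. Thus
\begin{equation}\label{eq:plus}
\text{$u^+$ is defined for at least $n-1-e(F)$ vertices $u$, including all of $R\setminus\{b\}$.}
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:extend}]
By~\ref{A1}, it suffices to find a Hamilton cycle of $H$ that contains $F$. Let $P$ be a longest respecting path in $H$, and take $\ell=|V(P)|$ in Definition~\ref{def:respect}. With $\Gamma$ from Lemma~\ref{lem:expander}, let
\[
S=F+P+\Gamma\qquad\text{and}\qquad A=\{a\in V:\End_S(a)\ne\emptyset\}.
\]
Then $S\subseteq H$ and $e(S)\le3\delta n^2p+O(n)$, so $S$ is sparse. Our first claim is proved by P\'osa's argument~\cite{Posa76}.

\begin{claim}\label{cl:posa}
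We have $|\End_S(a)|\ge\gamma n$ for all $a\in A$. Moreover, $|A|\ge\gamma n$ and $\ell\ge\gamma n$.
\end{claim}

\begin{claimproof}
Let $Q\subseteq S$ be a respecting path on $\ell$ vertices starting at $a$. Consider all paths obtained from $Q$ by a sequence of zero or more rotations, each made at a vertex of $R$ and adding an edge of $\Gamma$. Let $X\subseteq\End_S(a)\cap V(Q)$ be the set of their last vertices, all of which are free. Let $Z$ consist of the vertices of $X$ and their neighbours on $Q$.

Suppose that $|X|<\gamma n$. Then $(X,Z)$ is tight, so $\Gamma$ has an edge $xu$ with $x\in X$ and $u\in R\setminus Z$. Let $Q'$ be one of our paths ending at $x$. We have $u\in V(Q')=V(Q)$, since otherwise extending $Q'$ at $u$ contradicts the choice of $P$. Every edge deleted in one of our rotations has an end in $X$. As $u\notin Z$, no edge of $Q$ at $u$ has been deleted, so $u$ has the same neighbours on $Q'$ as on $Q$. Rotating $Q'$ at $u$ shows that one of these neighbours is in $X$, contrary to $u\notin Z$.

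Hence $|X|\ge\gamma n$, which bounds both $|\End_S(a)|$ and $\ell$. Finally, $A$ contains the ends of $P$, and reversing paths shows that $\End_S(a)\subseteq A$ for every $a$. So $|A|\ge\gamma n$.
\end{claimproof}

\begin{claim}\label{cl:boost}
There is a sparse graph $S'$ with $S\subseteq S'\subseteq H$ such that $|\End_{S'}(a)|\ge(1-\alpha+\eps)n$ for all $a\in A$.
\end{claim}

\begin{claimproof}
Fix $a\in A$ and $U\subseteq V$ with $|U|<(1-\alpha+\eps)n$, and let $D$ be the corresponding test set of $S$ of type~\ref{T3}. Given $b\in\End_S(a)$, take a respecting path in $S$ from $a$ to $b$ on $\ell$ vertices. Whenever $u^+$ is defined for this path, we have $u^+\in\End_{S+bu}(a)$, so $(b,u)\in D$ unless $u^+\in U$. By injectivity, \eqref{eq:plus}, and~\ref{A2}, the number of $u$ with $(b,u)\in D$ is at least
\[
n-1-e(F)-|U|\ge(1-\alpha+2\eps)n-1\ge(1-\alpha+\eps)n.
\]
By Claim~\ref{cl:posa} there are at least $\gamma n$ choices of $b$, so $D$ is wide. By~\ref{P4}, at least $\frac14\gamma\eps n^2p\ge\delta^2n^2p$ edges $f$ of $H$ therefore satisfy $\End_{S+f}(a)\not\subseteq U$.

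There are at most $n2^n\le4^n$ pairs $(a,U)$. By Lemma~\ref{lem:hit}, we can add $O(n)$ edges of $H$ to $S$ so as to include such an edge $f$ for each pair. The resulting graph $S'$ is sparse, and for $a\in A$, no set of size less than $(1-\alpha+\eps)n$ contains $\End_{S'}(a)$.
\end{claimproof}

By the two claims, the test set $\{(a,b):b\in\End_{S'}(a)\}$ of $S'$, of type~\ref{T2}, is wide. So by~\ref{P4}, some edge $ab$ of $H$ joins the ends of a respecting path in $H$ on $\ell\ge3$ vertices. This gives a cycle $C\subseteq H$ of length $\ell$ that contains every edge of $F$ meeting $V(C)$. It remains to show that $C$ is spanning.

Suppose that it is not. Let $X$ and $Y$ be the sets of free vertices on and off $C$, respectively. Then $a\in X$, and $Y\ne\emptyset$ because $V\setminus V(C)$ is a union of components of $F$. If $H$ had an edge $xy$ with $x\in X$ and $y\in Y$, we could delete an edge of $C$ at $x$ that is not in $F$ and extend the resulting path at $y$, contradicting the choice of $P$. Hence $e_H(X,Y)=0$.

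As $R\subseteq X\cup Y$, it follows from~\ref{A3} that $H[X]$ and $H[Y]$ have minimum degree at least $\frac{\eps np}{100}$. So $|X|,|Y|\ge\frac{\eps n}{1000}\ge\gamma n$ by~\ref{P2}. Moreover, $|X|+|Y|\ge n-e(F)\ge2(1-\alpha+\eps)n$ by~\ref{A2}. Thus $X\times Y$ or $Y\times X$ is wide, which contradicts~\ref{P4}.
\end{proof}

\section{Completing the proofs of the main results}\label{sec:wrap}

\begin{proof}[Proof of Theorem~\ref{thm:forests}]
We may assume that $\eps<2\alpha-1$. Apply Lemma~\ref{lem:properties} and Propositions~\ref{prop:forest} and~\ref{prop:extend} with $\eps/9$ in place of $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hitting}]
Write $k=k_{r,\alpha}(n)$, and note that $k\ge\frac nr$ because $\alpha\ge\frac12+\frac1{2r}$. Suppose that the process satisfies Theorem~\ref{thm:forests} with $\frac{\eps}{2r}$ in place of $\eps$. Let $G$ be a graph of the process with minimum degree at least $2$, and let $H$ be an $r$-edge-coloured $\alpha$-residual subgraph of $G$. By part~\ref{it:a}, after discarding edges if necessary, $H$ has a monochromatic linear forest $F_0$ with
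\[
k-\frac{\eps n}{2r}\le e(F_0)\le k\le(2\alpha-1)n.
\]
By part~\ref{it:b}, some Hamilton cycle of $H$ contains at least $k-\frac{\eps n}{r}\ge(1-\eps)k$ edges of $F_0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:dense}]
In the coupling used for Lemma~\ref{lem:properties}, the graph $G_p\sim G(n,p)$ belongs to the random graph process. For $p$ as in Theorem~\ref{thm:main}, it has minimum degree at least $2$ w.h.p., by Lemma~\ref{lem:threshold}. So Theorem~\ref{thm:main} follows from Theorem~\ref{thm:hitting}.

For $p=1$, the conclusion of Theorem~\ref{thm:main} is a deterministic statement about $K_n$, and hence it holds for all large $n$. An $n$-vertex graph with minimum degree at least $\alpha n$ is an $\alpha$-residual subgraph of $K_n$, so Theorem~\ref{thm:dense} follows.
\end{proof}

\end{document}
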